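\documentclass[a4paper,12pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{\textbf{The asymptote of a free boundary driven by a line of fast diffusion: an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Caffarelli and Roquejoffre showed that a free boundary travelling along a line of fast diffusion is faster than the planar wave, and has an oblique asymptote whose slope is fixed by the ratio of the two velocities. We give a short proof based on the maximum principle and the divergence theorem. A gradient bound and the balance of mass imply that the angle of the free boundary solves an autonomous differential equation, up to an integrable error. No limit of translates and no classification of global solutions is needed.
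\end{abstract}

\section{Introduction}

\subsection{Model and question}

We consider a velocity $c>0$, a function $v(x,y)$ on the lower half plane (the field), and a function $u(x)$ on the line $\{y=0\}$ (the road). In the field,
\begin{equation}
\label{field}
\left\{
\begin{array}{rll}
-\Delta v+cv_x=&0&\hbox{in }\Omega:=\{y<0,\ v>0\},\\
|\nabla v|=&1&\hbox{on }\Gamma:=\partial\Omega\cap\{y<0\},\\
v(-\infty,y)=&1&\hbox{uniformly in }y\leq0,\\
v(+\infty,y)=&0&\hbox{for each }y\leq0.
\end{array}
\right.
\end{equation}
The road and the field are coupled through a flux $j(x)$:
\begin{equation}
\label{road}
\left\{
\begin{array}{l}
-Du''+cu'+\sigma j=0,\qquad u=v(\cdot,0)+\rho j\qquad\hbox{on }\RR,\\
j=v_y(\cdot,0)\qquad\hbox{where }v(\cdot,0)>0,\\
u(-\infty)=1,\qquad u(+\infty)=0.
\end{array}
\right.
\end{equation}
The constants $\sigma>0$ and $\rho\geq0$ are fixed, and $D$ is large.

\noindent This notation covers both systems of Caffarelli and Roquejoffre \cite{CR2}. Their model with one species is $\rho=0$, $\sigma=1/\mu$. Their model with two species is $\rho=1$, $\sigma=\mu$, our $u$ being $\mu$ times theirs.\footnote{We follow the numbering of the arXiv version of \cite{CR2}. In its system (1.2), the coefficient of $u$ in the road equation is printed as $1/\mu$; the limits at $-\infty$ require $\mu$.} A diffusivity $d$ in the field is removed by dividing $c$, $D$ and $\sigma$ by $d$.

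\noindent We call {\it travelling wave} a solution with the following properties. The function $v$ is globally Lipschitz, $u$ is $C^{1,1}$, $0\leq u,v\leq1$, and
$$
\Omega=\{(x,y):\ y<0,\ x<\varphi(y)\},
$$
where $\varphi$ is smooth for $y<0$ and continuous up to $y=0$. After a translation, $\varphi(0)=0$, and $v(x,0)>0$ exactly when $x<0$. The equations hold classically away from the origin; in particular $v$ is smooth up to $\Gamma$. The solutions constructed in Theorems 1.1 and 1.2 of \cite{CR2} are of this kind. The question is the behaviour of $\varphi(y)$ as $y\to-\infty$.

\subsection{Results}

The planar wave $(1-e^x)^+$ has velocity $c_0=1$. The main result of \cite{CR2} is its Theorem 1.3, which we prove for every travelling wave, however it was obtained.

\begin{thm} (Asymptotic direction)
\label{t1}
There is $D_0\geq1$, depending only on $\sigma$ and $\rho$, such that every travelling wave with $D\geq D_0$ satisfies $c>c_0$. If $\alpha\in(0,\pi/2)$ is defined by $\sin\alpha=c_0/c$, then
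$$
\lim_{y\to-\infty}\varphi'(y)=-\cot\alpha.
$$
\end{thm}

\noindent One more application of the maximum principle gives the asymptote.

\begin{thm} (Exponential convergence)
\label{t2}
In the setting of Theorem \ref{t1}, there is $\omega>0$ such that
\begin{equation}
\label{rate}
\varphi'(y)=-\cot\alpha+O(e^{\omega y})\quad\hbox{as }y\to-\infty.
\end{equation}
Hence $\Gamma$ converges exponentially to a straight line. One may take any positive $\omega<\sqrt{c\gamma-\gamma^2}-\gamma\cot\alpha$, with $0<\gamma<c/D$.
\end{thm}

\noindent Theorem 1.4 of \cite{CR2} states \eqref{rate} for all $\omega<\frac12c\sin\alpha=\frac12$. We do not recover this range, and the next statement shows that it is too large. It plays no part in the proofs of the two theorems.

\begin{prop}
\label{p3}
In the setting of Theorem \ref{t1}, assume $\rho=0$. Then \eqref{rate} fails for every $\omega>\displaystyle\frac1{2(1+\cos\alpha)}$.
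\end{prop}

\subsection{Earlier work, comments, organisation of the paper}

Road-field systems were introduced by Berestycki, Roquejoffre and Rossi \cite{BRR}. The free boundary version was proposed in \cite{CR1} to explain simulations of Coulon \cite{Co}. The relation $c\sin\alpha=c_0$ is familiar from conical flames, see Bonnet and Hamel \cite{BH}.

\noindent The only earlier proof of Theorem \ref{t1} that we know is that of \cite{CR2}. There the velocity is estimated in truncated problems, one model at a time. The slope is found by taking limits of translates of the wave, and applying the classification of global solutions due to Hamel and Monneau \cite{HM}. This requires uniform regularity of $\Gamma$, a global Lipschitz bound on $\varphi$, the convergence of $v$ to $1$ away from $\Gamma$, and a discussion of turning points.

\medskip
\noindent Here we work on the wave itself. Let $\theta(s)$ be the angle of $\Gamma$ with the horizontal, as a function of arclength, and define $g$ by
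$$
\theta'=c\sin\theta-1-g.
$$
If $w=1-v$, then $g$ is the normal derivative of $|\nabla w|-w$, a subsolution that vanishes on $\Gamma$. So the maximum principle makes $g$ nonnegative, up to an exponentially small error. The balance of mass bounds the integral of $g$ from above. Therefore $g$ is integrable, and $\theta$ tends to a zero of $c\sin\theta-1$. The inequality $c>c_0$ comes from a single barrier, common to both models.

\noindent Several ingredients are borrowed. Gradient bounds modelled on the one-dimensional solution go back to Modica \cite{Mo}. Their use to control the curvature of a free boundary is well known for equations without drift, see Caffarelli, Jerison and Kenig \cite{CJK}, Wang and Wei \cite{WW}, and Ruiz, Sicbaldi and Wu \cite{RSW}. The balance of mass is used in \cite{CR1,CR2} to estimate the velocity, and the bound of Lemma \ref{ldecay} appears in \cite{CR2} for the truncated problems. Our barrier combines the sliding method \cite{BN}, a radial function as in the nondegeneracy lemma of Alt and Caffarelli \cite{AC}, and the length scale $\sqrt D$ used by Dietrich \cite{Di}. No result of these papers is assumed: we only use textbook linear theory \cite{GT}. The existence of waves is a separate matter, which we do not revisit.

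\medskip
\noindent Section 2 contains the two estimates in which the road is involved. Theorem \ref{t1} is proved in Section 3, and Theorem \ref{t2} in Section 4. Proposition \ref{p3} is proved in the appendix.

\section{Bounds on the solution and on the velocity}

Throughout the paper $D\geq1$, $X=(x,y)$, and
$$
L=\Delta-c\partial_x,\qquad w=1-v,\qquad x_*=\inf\varphi.
$$
The uniform limit in \eqref{field} implies that $x_*$ is finite. In $\Omega$ we have $Lw=0$ and, by the strong maximum principle, $0<w<1$.

\subsection{Contact on the road and exponential decay}

\begin{lm}
\label{lroad}
Let $\bar u(x)$, $\bar\jmath(x)$, $\bar v(x,y)$ be smooth functions which satisfy, at a point $(x_0,0)$,
\begin{equation}
\label{super}
-D\bar u''+c\bar u'+\sigma\bar\jmath>0,\qquad \bar u=\bar v+\rho\bar\jmath,\qquad \bar v_y\geq\bar\jmath.
\end{equation}
Assume that $\bar v(x_0,0)>0$, and that $u\leq\bar u$, $v\leq\bar v$ near this point. Then $u<\bar u$ and $v<\bar v$ at this point. The symmetric statement for subsolutions holds at points where $v>0$.
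\end{lm}

\noindent{\bf Proof.} If $u=\bar u$ at $x_0$, then $u'=\bar u'$ and $u''\leq\bar u''$ there, so $j<\bar\jmath$. It follows that $v=u-\rho j\geq\bar v$, hence $v=\bar v$. If $v=\bar v$ at $(x_0,0)$, then $j=v_y\geq\bar v_y\geq\bar\jmath$. It follows that $u\geq\bar u$, hence $u=\bar u$. So each equality implies the other, and together they give $j<\bar\jmath\leq j$. For subsolutions, reverse the inequalities. \hfill$\Box$

\begin{lm}
\label{ldecay}
If $0<\gamma<c/D$, then $w\leq e^{\gamma(x-x_*)}$.
\end{lm}

\noindent{\bf Proof.} Only the quadrant $\{x\leq x_*,\ y\leq0\}$ matters. Choose $\beta>0$ with $\gamma^2+\beta^2<c\gamma$, and set
$$
E_\e=e^{\gamma(x-x_*)}+\e e^{\gamma x}\cosh(\beta y).
$$
Let $m$ be the larger of the suprema of $w-E_\e$ and $1-u-E_\e(\cdot,0)$ over $x\leq x_*$. If $m>0$, it is attained, because of the uniform limit at $-\infty$ and the growth of $\cosh$. This cannot happen on $\{x=x_*\}$, where $E_\e>1$, nor inside the quadrant, where $LE_\e<0$. On the road it is excluded by Lemma \ref{lroad}, applied to the subsolution $1-m-E_\e$, its trace, and the flux $0$. Thus $m\leq0$, and we let $\e\to0$. \hfill$\Box$

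\medskip
\noindent The interior gradient estimate and the Harnack inequality now give
\begin{equation}
\label{decay}
|\nabla w|\leq Cw\leq Ce^{\gamma(x-x_*)}\qquad(x\leq x_*-1,\ y\leq-1).
\end{equation}

\subsection{Universal lower bound}

\begin{prop}
\label{pspeed}
For every $K\geq1$ there is $D_K$, depending only on $K$, $\sigma$, $\rho$, such that $c>K$ whenever $D\geq D_K$.
\end{prop}

\noindent{\bf Proof.} Assume $c\leq K$ and set $\e=1/(8K)$. We build a supersolution that varies slowly along the road and becomes negative around a half line parallel to it.

\smallskip
\noindent{\bf Step 1.} {\it The barrier.} Fix a smooth function $f(\xi)$ on $\RR$, with bounded derivatives of orders 1 to 4, such that
$$
\begin{array}{c}
f(-\infty)=+\infty,\qquad f''<0\ \hbox{on }(-\infty,0],\qquad f''\leq1/16,\\[1mm]
\inf(f-\rho|f''|)>0,\qquad f+\rho|f''|\leq\e/2\ \hbox{on }[-1,+\infty).
\end{array}
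$$
To obtain one, take a function equal to $\sqrt{1-\xi}$ for $\xi\leq0$ and constant for $\xi\geq1$, add a large constant, then multiply by a small one. Next, fix $\delta\in(0,\e/8]$ so small that $\rho\delta<\min(1,\inf(f-\rho|f''|))$ and
\begin{equation}
\label{concave}
f''\leq-3\delta\quad\hbox{on the compact set }\{\xi\leq0,\ f(\xi)\leq2\}.
\end{equation}
With $\eta=\sqrt{\sigma/D}$, define in the strip $\Sigma=\RR\times[-1/\delta,0]$
$$
\bar u=f(\eta x),\qquad\bar\jmath=f''(\eta x)+\delta,\qquad V=\bar u-\rho\bar\jmath+1-(1+\delta y)^2.
$$
We have $V>0$ in $\Sigma$, and $V>1$ on its bottom line. If $D$ is large in terms of $K$, $\sigma$, $\rho$, then $\eta\leq1$ and
$$
\begin{array}{c}
LV=-2\delta^2+O(\eta)<0,\qquad|\nabla V|\leq2\delta+O(\eta)<1/2,\\[1mm]
-D\bar u''+c\bar u'+\sigma\bar\jmath=\sigma\delta+O(\eta)>0.
\end{array}
$$
Finally, let $r$ be the distance to the half line $\Lambda=[0,+\infty)\times\{-1\}$, and set
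$$
\bar v=V-\e(r^{-K}-1)^+.
$$

\noindent{\bf Step 2.} {\it Sliding.} If the wave is translated far enough to the left, then $u<\bar u$ on $\RR$ and $v<\bar v$ on $\overline\Omega\cap\Sigma$. Move it back to the right. The ordering is lost before $\Omega$ reaches $\Lambda$, where $\bar v=-\infty$. It is not lost at infinity, because $f(-\infty)=+\infty$, $u(+\infty)<\inf f$, and $\Omega\cap\Sigma$ is bounded to the right. So some translate, which we do not rename, lies below $(\bar u,\bar v)$, and one of its two components touches at a point $X_0$.

\noindent If $r(X_0)>1$, set $\Phi=V$. Otherwise let $P$ be the point of $\Lambda$ nearest to $X_0$, and set $\Phi=V-\e(|X-P|^{-K}-1)$. In both cases $\Phi$ is smooth near $X_0$, and $\Phi\geq\bar v$ with equality at $X_0$. The point $X_0$ is not on the bottom line, where $\bar v>1$. Three cases remain.

\smallskip
\noindent{\bf Case 1.} {\it $X_0\in\Omega$.} Then $L\Phi(X_0)\geq0$. This is impossible, since $LV<0$ and, when $r(X_0)\leq1$,
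$$
L(|X-P|^{-K})\geq Kr^{-K-2}(K-cr)\geq0\quad\hbox{at }X_0.
$$

\noindent{\bf Case 2.} {\it $X_0\in\Gamma$.} Then $|\nabla\Phi(X_0)|\geq1$. On the other hand $\bar v(X_0)=0$, which forces $r<1$, hence $V\leq\e/2+4\delta\leq\e$, hence $r^{-K}\leq2$. This gives $|\nabla\Phi(X_0)|<\frac12+4K\e=1$, a contradiction.

\smallskip
\noindent{\bf Case 3.} {\it $X_0=(x_0,0)$.} If $x_0\geq0$, then $r=1$ and $\Phi_y=\frac18-2\delta\geq\frac1{16}+\delta\geq\bar\jmath$. If $x_0<0$, then $r>1$, and the contact implies $f(\eta x_0)\leq2$ because $u,v\leq1$. By \eqref{concave}, $\Phi_y=-2\delta\geq\bar\jmath$. Either way $(\bar u,\bar\jmath,\Phi)$ satisfies \eqref{super}, and Lemma \ref{lroad} is contradicted. \hfill$\Box$

\section{Properties of the free boundary}

Parametrise $\Gamma\cap\{y\leq-1\}$ by arclength, as $X(s)=(x(s),y(s))$, $s\geq0$. Thus $y(0)=-1$ and $y(s)$ decreases to $-\infty$. The unit tangent and the outer normal to $\Omega$ are
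$$
\tau=(\cos\theta,-\sin\theta),\qquad\nu=(\sin\theta,\cos\theta),\qquad0<\theta(s)<\pi,
$$
and $\varphi'=-\cot\theta$. On $\Gamma$ we have $w=1$ and $\nabla w=\nu$. Differentiating the last relation in $s$, then using $Lw=0$, we find the Hessian of $w$ on $\Gamma$:
\begin{equation}
\label{hess}
w_{\tau\tau}=\theta',\qquad w_{\nu\tau}=0,\qquad w_{\nu\nu}=c\sin\theta-\theta'.
\end{equation}
In particular,
\begin{equation}
\label{defg}
g:=c\sin\theta-1-\theta'=\partial_\nu(|\nabla w|-w).
\end{equation}

\subsection{A one-sided bound on the curvature}

Planar waves satisfy $|\nabla w|=w$. Far from the road, one half of this identity survives up to a small error.

\begin{prop}
\label{pgrad}
There is $A>0$ such that
\begin{equation}
\label{grad}
|\nabla w|-w\leq Ae^{y/5}(\sqrt w-w)\quad\hbox{in }\overline\Omega\cap\{y\leq-1\}.
\end{equation}
Consequently $g(s)\geq-\frac A2e^{y(s)/5}$.
\end{prop}

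\noindent{\bf Proof.} Set $F(w)=\sqrt w-w$ and $z=|\nabla w|-w-Ae^{y/5}F(w)$. On the half line $\{y=-1,\ x<\varphi(-1)\}$, the quotient $(|\nabla w|-w)/F(w)$ is bounded. Near $-\infty$ this follows from \eqref{decay}. At $\varphi(-1)$ the numerator is smooth and vanishes, while the denominator has a simple zero because $w_x=\sin\theta>0$. So we can fix $A$ such that $z\leq0$ on this half line. Also, $z=0$ on $\Gamma$.

\noindent Assume that $z$ is positive somewhere. It is bounded, and tends to $0$ uniformly as $x\to-\infty$. Hence, for small $\e>0$, the function $z+\e y$ attains a positive maximum, necessarily at an interior point. There we have $Lz\leq0$ and $p:=|\nabla w|/w>1$. From
$$
F\leq w^{1/2},\qquad|F'|\leq\tfrac12w^{-1/2},\qquad F''=-\tfrac14w^{-3/2},
$$
we obtain
$$
e^{-y/5}L\bigl(e^{y/5}F(w)\bigr)=\frac F{25}+\frac25F'w_y+F''|\nabla w|^2\leq\sqrt w\Bigl(\frac1{25}+\frac p5-\frac{p^2}4\Bigr)<0.
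$$
Moreover $L|\nabla w|\geq0$, because $L\nabla w=0$ and the norm is convex. Thus $Lz>0$, a contradiction. This proves \eqref{grad}.

\noindent Both sides of \eqref{grad} vanish on $\Gamma$, so $\partial_\nu z\geq0$ there. As $F'(1)=-\frac12$, this is the bound on $g$. \hfill$\Box$

\subsection{The tail at infinity}

\noindent{\bf Proof of Theorem \ref{t1}.} Proposition \ref{pspeed} with $K=1$ provides $D_0$ and the inequality $c>1$. It remains to show that $\theta(s)\to\alpha$.

\smallskip
\noindent{\bf Step 1.} {\it The negative part of $g$ is integrable.} By Proposition \ref{pgrad}, $g\geq-\frac12$ for large $s$, that is, $\frac12\leq c\sin\theta-\theta'$. Since $y'=-\sin\theta$ and $\theta$ is bounded, integration gives $s\leq2c|y(s)|+C$. So $e^{y(s)/5}$ is integrable, and so is $g^-$.

\smallskip
\noindent{\bf Step 2.} {\it $g$ is integrable.} For $y\leq-1$, set
$$
M(y)=\int_{-\infty}^{\varphi(y)}w(x,y)\,dx-\varphi(y),\qquad\hbox{so that}\qquad M'(y)=\int_{-\infty}^{\varphi(y)}w_y(x,y)\,dx.
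$$
Integrate $Lw=0$ over $\Omega\cap\{y(s)<y<-1\}$. By \eqref{decay} nothing comes from $x=-\infty$, and we get
$$
\int_0^s(c\sin\theta-1)=M'(-1)-M'(y(s)).
$$
Lemma \ref{ldecay} and $w\leq1$ imply $M\leq1/\gamma-x_*$. So we cannot have $M'<-1$ in a whole neighbourhood of $-\infty$, and there is a sequence $s_n\to+\infty$ with $M'(y(s_n))\geq-1$. By \eqref{defg},
$$
\int_0^{s_n}g\leq M'(-1)+1+\pi.
$$
Together with Step 1, this gives $g\in L^1(0,+\infty)$.

\smallskip
\noindent{\bf Step 3.} {\it The angle converges.} Set $N=c\sin\theta-1$, so that $\theta'=N-g$ and
$$
N^2=Ng-(c\cos\theta+\theta)'.
$$
Hence $N^2$ is integrable. It is also uniformly continuous, because $\theta'\in L^\infty+L^1$. Therefore $N\to0$ and, being continuous, $\theta$ tends either to $\alpha$ or to $\pi-\alpha$. In the second case $x'(s)=\cos\theta\to-\cos\alpha<0$, which contradicts $x(s)\geq x_*$. So $\theta\to\alpha$. \hfill$\Box$

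\section{Exponential convergence}

Let $\tau_0=(\cos\alpha,-\sin\alpha)$ and $\nu_0=(\sin\alpha,\cos\alpha)$ be the limits of $\tau$ and $\nu$, and set
$$
a=c\cos\alpha,\qquad h=\theta-\alpha,\qquad\ell=w-\nu_0\cdot\nabla w+\frac a2\,\tau_0\cdot\nabla w.
$$
We have $L\ell=0$, and $\ell$ would vanish if $w$ were the tilted planar wave $e^{\nu_0\cdot X}$. The coefficient $a/2$ is chosen so that $\ell$ satisfies a boundary condition for which the maximum principle holds.

\medskip
\noindent{\bf Proof of Theorem \ref{t2}.} On $\Gamma$ we have $\ell=H(h)$, where $H(h)=1-\cos h+\frac a2\sin h$. By \eqref{hess},
$$
\ell_\tau=H'(h)\theta',\qquad\ell_\nu=1-(1-H(h))(c\sin\theta-\theta').
$$
We know that $h\to0$. For large $s$ we may thus eliminate $\theta'$, and obtain
$$
\mathcal B\ell:=\ell_\nu-p\ell_\tau+q\ell=0,\qquad p=\frac{1-H(h)}{H'(h)},\quad q=\frac{c\sin\theta-1}{H(h)}-c\sin\theta,
$$
with $q$ extended by continuity at $h=0$. As $s\to+\infty$, we have $p\to2/a$ and $q\to1$.

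\noindent Choose $k=(\gamma,\beta)$ such that
$$
0<\gamma<c/D,\qquad\gamma\cot\alpha<\beta<\sqrt{c\gamma-\gamma^2};
$$
this is possible for all small $\gamma$. The function $E=e^{k\cdot X}$ satisfies $LE<0$. Since $k\cdot\nu_0>0>k\cdot\tau_0$, there is $y_1\leq-1$ such that, on $\Gamma\cap\{y\leq y_1\}$, $p$ is bounded, $q\geq\frac12$, and
$$
\mathcal BE=(k\cdot\nu-p\,k\cdot\tau+q)E>0.
$$
By \eqref{decay}, we can fix $A>0$ such that $|\ell|\leq AE$ on $\overline\Omega\cap\{y=y_1\}$.

\noindent Let $z=\pm\ell-AE$, and assume that its supremum over $\overline\Omega\cap\{y\leq y_1\}$ is $2m>0$. As in Proposition \ref{pgrad}, for small $\e$ the function $z+\e y$ attains a maximum, which is at least $m$. Since $Lz>0$, it does so at a point of $\Gamma$ with $y<y_1$. There $\mathcal Bz\geq m/2-C\e>0$, whereas $\mathcal Bz=-A\mathcal BE<0$.

\noindent We conclude that $|\ell|\leq AE$ for $y\leq y_1$. On $\Gamma$, in view of Theorem \ref{t1}, this yields
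$$
|h|\leq Ce^{\gamma\varphi(y)+\beta y}=O(e^{\omega y})\quad\hbox{for every }\omega<\beta-\gamma\cot\alpha,
$$
which is \eqref{rate}. \hfill$\Box$

\section*{Appendix: an upper bound for the exponent}

We show that too fast a convergence would force the tilted planar wave to solve the road equation, and then rule this out by comparison. Step 1 uses a symmetry of the transformed boundary data, a classical device in diffraction by a wedge (Sommerfeld, Malyuzhinets).

\medskip
\noindent{\bf Proof of Proposition \ref{p3}.} Assume that \eqref{rate} holds with such an $\omega$. Then, for some point $X_1$,
$$
X(s)=X_1+s\tau_0+O(e^{-\lambda s}),\qquad\lambda:=\omega\sin\alpha>\lambda_*:=\frac c2(1-\cos\alpha).
\leqno{(A1)}
$$

\noindent{\bf Step 1.} {\it The function $w_0=e^{\nu_0\cdot(X-X_1)}$ solves the road equation.} Recall that $w=1$ to the right of $\Gamma$. For $\zeta\in C_c^\infty(\RR^2)$, Green's formula and \eqref{road} give
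$$
\int_\Gamma\zeta\,ds=-\int_{\{y<0\}}w(\Delta\zeta+c\zeta_x)\,dX+\int_{\{y=0\}}w\Bigl(\zeta_y-\frac{D\zeta_{xx}+c\zeta_x}\sigma\Bigr)dx.
$$
The origin contributes nothing, because $w$ is Lipschitz and $u$ is $C^{1,1}$. Taking $\zeta\geq0$, we also see that $\Gamma$ has finite length near the origin. By Lemma \ref{ldecay} and a cut-off, the formula extends, for small $t>0$, to
$$
\zeta_t=e^{-\gamma x+\beta y},\qquad\gamma=c\sin^2t,\quad\beta=c\sin t\cos t.
$$
Since $\gamma^2+\beta^2=c\gamma$, it becomes
$$
I(t):=\int_\Gamma\zeta_t\,ds=R(t)\Bigl(\frac1\gamma+\int_{-\infty}^0e^{-\gamma x}w(x,0)\,dx\Bigr),\qquad R(t)=\beta+\frac{c\gamma-D\gamma^2}\sigma.
$$
The factor in parentheses is meromorphic near $t=0$, and even in $t$.

\noindent Set $b(t)=c\sin t\sin(t+\alpha)$. By (A1), $\zeta_t(X(s))=\zeta_t(X_1)e^{-b(t)s}(1+O(e^{-\lambda s}))$, locally uniformly for complex $t$. So $I(t)-\zeta_t(X_1)/b(t)$ extends holomorphically to $\{\mathrm{Re}\,b>-\lambda\}$. This set contains the real axis, where $b\geq-\lambda_*$. By analytic continuation,
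$$
I(t)R(-t)=I(-t)R(t)
$$
along the real axis. At $t=\alpha$ the function $I(t)$ is regular, while $I(-t)$ has a pole. Hence $R(\alpha)=0$, that is, $(-D\partial_{xx}+c\partial_x+\sigma\partial_y)w_0=0$.

\smallskip
\noindent{\bf Step 2.} {\it The quotient $Q=w/w_0$ is less than $1$.} In the coordinates $\xi=\tau_0\cdot(X-X_1)$, $n=\nu_0\cdot(X-X_1)$, we have
$$
\Delta Q-aQ_\xi+Q_n=0\ \hbox{ in }\Omega,\qquad Q=e^{-n},\quad\nabla Q=Q(\nu-\nu_0)\ \hbox{ on }\Gamma.
\leqno{(A2)}
$$
In particular $Q(X(s))\to1$. Let $Q_*=\sup_\Gamma Q$. By Step 1, the proof of Lemma \ref{ldecay} applies with $\Omega$ in place of the quadrant, $Q_*w_0$ in place of $e^{\gamma(x-x_*)}$, and the flux $-Q_*\partial_yw_0$ in place of $0$. It gives $Q\leq Q_*$ in $\overline\Omega$.

\noindent At the origin $u'=0$, so $Q(\cdot,0)$ has a negative derivative there. Thus $Q$ is not constant, and $Q(0,0)<Q_*$. If $Q=Q_*$ at a point of $\Gamma$, then $Q_\tau=Q\sin h=0$ there, hence $\nabla Q=0$, against the Hopf Lemma. Therefore $Q_*=1$, and $Q<1$ in $\Omega\cup\Gamma$.

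\smallskip
\noindent{\bf Step 3.} {\it A lower bound for $1-Q$.} Fix $\lambda_1\in(\lambda_*,\lambda)$. As $\lambda_*^2+a\lambda_*=\frac14$, there is $\kappa>0$ with $\kappa^2=\lambda_1^2+a\lambda_1-\frac14$. The function
$$
B=e^{-\lambda_1\xi-n/2}\cos(\kappa n)
$$
solves the same equation as $Q$. For large $T$, the set $S=\Omega\cap\{\xi>T,\ n>-\pi/(2\kappa)\}$ is a half strip, bounded by two straight sides and a part of $\Gamma$. On that part, (A1) and (A2) give
$$
(\nu+\nu_0)\cdot\nabla Q=0,\qquad(\nu+\nu_0)\cdot\nabla B=(-1+o(1))B<0.
$$
For small $\e>0$, the function $1-Q-\e B$ is nonnegative on the straight sides, and its lower limit at infinity is nonnegative. Its derivative in the outward direction $\nu+\nu_0$ is positive on $\Gamma\cap\partial S$, so it has no negative minimum there. By the maximum principle, $1-Q\geq\e B$ in $\overline S$. Along $\Gamma$, the left side is $O(e^{-\lambda s})$ and the right side is equivalent to $\e e^{-\lambda_1s}$. This is a contradiction. \hfill$\Box$

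{\footnotesize
\begin{thebibliography}{99}

\bibitem{AC} H.W. Alt, L.A. Caffarelli, {\it Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. {\bf 325} (1981), 105--144.

\bibitem{BN} H. Berestycki, L. Nirenberg, {\it On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. {\bf 22} (1991), 1--37.

\bibitem{BRR} H. Berestycki, J.-M. Roquejoffre, L. Rossi, {\it The influence of a line with fast diffusion on Fisher-KPP propagation}, J. Math. Biol. {\bf 66} (2013), 743--766.

\bibitem{BH} A. Bonnet, F. Hamel, {\it Existence of nonplanar solutions of a simple model of premixed Bunsen flames}, SIAM J. Math. Anal. {\bf 31} (1999), 80--118.

\bibitem{CJK} L.A. Caffarelli, D. Jerison, C.E. Kenig, {\it Global energy minimizers for free boundary problems and full regularity in three dimensions}, Contemp. Math. {\bf 350} (2004), 83--97.

\bibitem{CR1} L.A. Caffarelli, J.-M. Roquejoffre, {\it The leading edge of a free boundary interacting with a line of fast diffusion}, Algebra i Analiz {\bf 32} (2020), no. 3, 149--179.

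\bibitem{CR2} L.A. Caffarelli, J.-M. Roquejoffre, {\it The shape of a free boundary driven by a line of fast diffusion}, Math. Eng. {\bf 3} (2021), no. 1, 1--25; arXiv:2003.14005.

\bibitem{Co} A.-C. Coulon Chalmin, {\it Fast propagation in reaction-diffusion equations with fractional diffusion}, PhD thesis, Toulouse, 2014.

\bibitem{Di} L. Dietrich, {\it Velocity enhancement of reaction-diffusion fronts by a line of fast diffusion}, arXiv:1410.4738.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HM} F. Hamel, R. Monneau, {\it Existence and uniqueness for a free boundary problem arising in combustion theory}, Interfaces Free Bound. {\bf 4} (2002), 167--210.

\bibitem{Mo} L. Modica, {\it A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. {\bf 38} (1985), 679--684.

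\bibitem{RSW} D. Ruiz, P. Sicbaldi, J. Wu, {\it Modica type estimates and curvature results for overdetermined elliptic problems}, arXiv:2306.03658.

\bibitem{WW} K. Wang, J. Wei, {\it On Serrin's overdetermined problem and a conjecture of Berestycki, Caffarelli and Nirenberg}, arXiv:1502.04680.

\end{thebibliography}
}

\end{document}
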